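\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathtools,amsmath,amsfonts,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\usepackage{indentfirst}
\usepackage{sectsty}
\allsectionsfont{\centering \normalfont \scshape}
\usepackage[margin=3cm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\ad}{\mathrm{ad}}
\def\eprint#1{\texttt{arXiv:#1}}

\title{Airy structures for nonsingular cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\maketitle

\begin{abstract}
We study quantum Airy structures of finite or infinite dimension under two assumptions on the genus zero free energy: it depends on every variable, and its cubic term is nonsingular as a form in the variables which it involves. Nothing is assumed about the Lie algebra. We prove that, up to gauge transformations, such a structure is a product of copies of three explicit structures and of a finite-dimensional one, whose dimension is at most twice the rank of the cubic. The three structures are the Witten--Kontsevich Virasoro constraints, a first order system for the same Lie algebra whose free energy has only a genus zero part, and the structure for $\mathfrak{sl}_2$ on binary quintics. This gives a converse to the construction of Airy structures from spectral curves, and an intrinsic characterization of the Chekhov--Eynard--Orantin recursion among all Airy structures.
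\end{abstract}

\tableofcontents

\section{Introduction}

A quantum Airy structure consists of differential operators\footnote{We sum over repeated upper and lower indices.}
\begin{equation}
\label{eq:def}
L_i = \hbar \partial_i - \frac12 A_{ijk}x^jx^k - \hbar B_{ij}^k x^j\partial_k - \frac{\hbar^2}{2} C_i^{jk}\partial_j\partial_k - \hbar D_i, \qquad i \in I,
\end{equation}
which form a Lie algebra $\g$ under the bracket $\hbar^{-1}[\cdot,\cdot]$. The set $I$ may be infinite. Kontsevich and Soibelman \cite{KS} distilled this notion from the topological recursion of Chekhov, Eynard and Orantin \cite{CE,EO}. A spectral curve with simple branch points determines an Airy structure \cite{KS,ABCO}. For the simplest curve one gets the Virasoro constraints which govern intersection numbers on the moduli spaces of curves \cite{Witten,Kontsevich,DVV}. The definition itself mentions neither curves nor the Virasoro algebra, and it is a basic question how much more general it really is.

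The equations $L_i\, e^{F/\hbar}=0$ have a unique solution of the form
\begin{equation}
F=\sum_{g\ge 0}\hbar^g F_g, \qquad F_g=\sum_{n \geq 1,\ 2g-2+n>0}F_{g,n},
\end{equation}
with $F_{g,n}$ a homogeneous polynomial of degree $n$ \cite{KS,ABCO}. One calls $F$ the free energy and $Z=e^{F/\hbar}$ the partition function. The first terms are $F_{0,3}=\frac16A_{ijk}x^ix^jx^k$ and $F_{1,1}=D_ix^i$.

Known classification results either concern finite dimension or start from a prescribed algebra. Dimensions two and three were studied in \cite{ABCO}. Hadasz and Ruba \cite{HR} found all six Airy structures for finite-dimensional simple Lie algebras, and asked whether findings of this kind extend to infinite dimension, where they would bear on topological recursion itself. In infinite dimension, structures built from free field modules of $\mathcal W$-algebras were analysed in \cite{BBCCN,BKS}. There is also the classification of semisimple cohomological field theories by Givental and Teleman \cite{Givental,Teleman}, related to spectral curves in \cite{Eynard,DOSS}, but there the moduli spaces of curves are part of the axioms.

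In this paper we assume only two nondegeneracy conditions. We say that an Airy structure is \emph{reduced} if $F_0$ depends on every variable. The polynomial $F_{0,3}$ involves some finite number $N$ of independent variables, and we say that the cubic is \emph{nonsingular} if its discriminant in these variables is not zero. We prove that a reduced quantum Airy structure with nonsingular cubic is, up to a gauge transformation and a linear change of variables, a product of a structure of dimension at most $2N$ and of copies of three structures $\cA_{1/4}$, $\cA_0$ and $\cA_9$. Here $\cA_{1/4}$ is the Witten--Kontsevich structure. The structure $\cA_0$ has the same Lie algebra and the same $F_0$, but $F_g=0$ for $g>0$. We have not found it in the literature. Finally, $\cA_9$ is the structure for $\mathfrak{sl}_2$ on binary quintics from \cite{ABCO,HR}. The precise statement is in Subsection \ref{ss:summary}.

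Thus the Virasoro algebra, the decomposition into branch points and the number $\langle\tau_1\rangle_1=\frac1{24}$ all follow from the closure of the operators (\ref{eq:def}) under commutators. For instance, there are exactly two infinite-dimensional reduced structures with $F_{0,3}=x^3/6$, and there are none if $F_{0,3}$ is a generic cubic in three or more variables. We do not classify the factor of dimension at most $2N$, and we do not treat singular cubics.

The proof goes as follows. We filter the phase space according to the order at which a variable first appears in $F_0$. The first step of the filtration embeds in an algebra attached to the cubic, and for a nonsingular cubic this algebra is spanned by projections. If any variable first appears in $F_{0,5}$, one of these projections has rank one and lifts to an element $E\in\g$ whose spectrum can be computed. The eigenspaces of $E$ split off a factor with $N=1$. Here the quantum structure is essential, because the splitting relies on an anomaly. The factor is a graded Lie algebra of difference operators, and one relation in degree five leaves three possibilities.

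Several ideas are borrowed. The element $E$ is a local version of the element $J$ whose spectrum is the main tool of \cite{HR}. The filtration imitates the ruling of Givental's Lagrangian cones \cite{Givental2}. The algebra of a cubic is Harrison's centre \cite{Harrison}. The anomaly is the obstruction cocycle of \cite[Section 2.3]{KS}. The last step is close to the classification of graded modules over Lie algebras of vector fields \cite{FF,KapSan}, see also \cite{PT}.

Section \ref{sec:prelim} fixes the language. In Section \ref{sec:general} we introduce the filtration and construct $E$, and in Section \ref{sec:split} we prove the splitting. The classification is completed in Section \ref{sec:class}. Section \ref{sec:cons} contains applications and examples which show the role of the assumptions, and Section \ref{sec:outlook} lists open problems. Two appendices collect facts about cubic forms and spectral decompositions.

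\section{Preliminaries}\label{sec:prelim}

We work over $\C$, with $I$ finite or countable. We use the finiteness conditions of \cite[Section 2.3]{KS}: only finitely many $A_{ijk}$ and $D_i$ are nonzero, only finitely many $B_{ij}^k$ are nonzero for fixed $k$, and only finitely many $C_i^{jk}$ are nonzero for fixed $j,k$. Equivalently, the $L_i$ act on polynomials, and every polynomial is killed by almost all of them. Thus $L_X=X^iL_i$ makes sense for an arbitrary sequence $X=(X^i)$. We let $\g$ be the Lie algebra of all such sequences, with the product topology and the standard topological basis $e_i$. The dimension of the structure is the cardinality of $I$.

Let $V$ be the span of the $x^i$, with the discrete topology, and let $U=V^*$ be the space of all sums $u^i\hbar\partial_i$, with the product topology. The space $W=U\oplus V$ has a symplectic form defined by $[w,w']=\hbar\,\omega(w,w')$. Put $\gamma(X)=X^i\hbar\partial_i$ and $Xw=\hbar^{-1}[L_X-\gamma(X),w]$. Explicitly,
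\begin{equation}\label{eq:action}
e_i\,(\hbar\partial_j)=A_{ijk}x^k+B_{ij}^k\hbar\partial_k, \qquad e_i\, x^k=-B_{ij}^kx^j-C_i^{kj}\hbar\partial_j .
\end{equation}
Comparing quadratic, linear and constant terms, one sees that the relation $[L_X,L_Y]=\hbar L_{[X,Y]}$ amounts to three statements. First, (\ref{eq:action}) is a continuous symplectic representation of $\g$. Second,
\begin{equation}\label{eq:cocycle}
\gamma([X,Y])=X\gamma(Y)-Y\gamma(X).
\end{equation}
Third, with $D(X)=X^iD_i$, $A_{Xjk}=X^iA_{ijk}$ and $C_X^{jk}=X^iC_i^{jk}$,
\begin{equation}\label{eq:anomaly}
D([X,Y])=\frac12\left(C_Y^{jk}A_{Xjk}-C_X^{jk}A_{Yjk}\right).
\end{equation}
Following \cite{HR}, we call $(\g,W,\gamma)$ the Airy datum of the structure. Note that $\gamma$ maps $\g$ isomorphically onto the Lagrangian subspace $U$. Isomorphisms of data are required to be continuous and to respect the bracket, $\omega$, the action and $\gamma$.

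\begin{definition}
A gauge transformation is the conjugation of all $L_i$ by the operator $\exp\left(\frac\hbar2 s^{jk}\partial_j\partial_k\right)$, where $s$ is any symmetric matrix. Two structures are equivalent if they are related by gauge transformations and linear changes of variables. The product of two structures is the union of their operators, written in disjoint sets of variables.
\end{definition}

A gauge transformation fixes $U$, sends $x^j$ to $x^j+s^{jk}\hbar\partial_k$ and replaces $D_i$ by $D_i+\frac12A_{ijk}s^{jk}$. It changes $Z$ by the same exponential operator, up to a factor independent of $x$ \cite{KS,ABCO}.

\begin{proposition}\label{prop:equiv}
\begin{enumerate}
\item Two structures with isomorphic data and with $[\g,\g]$ dense in $\g$ are equivalent.
\item Suppose that $\g=\g'\oplus\g''$ is a sum of closed ideals and $W=W'\oplus W''$ is an orthogonal sum of closed submodules, with $\g'W''=\g''W'=0$, $\gamma(\g')\subseteq W'$ and $\gamma(\g'')\subseteq W''$. Then the structure is equivalent to a product of structures with data $(\g',W',\gamma)$ and $(\g'',W'',\gamma)$.
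\end{enumerate}
\end{proposition}
\begin{proof}
Any Lagrangian complement of $U$ is the graph of a symmetric matrix, so a gauge transformation moves it to $V$.

$1.$ We may therefore assume that the isomorphism of data preserves $V$. After a linear change of variables the tensors $A,B,C$ agree. Then $D$ agrees by (\ref{eq:anomaly}).

$2.$ Let $V_0$ be any complement of $U'=\gamma(\g')$ in $W'$. Define $\theta:V_0\to U'=V_0^*$ by $\omega(\theta v,v')=-\frac12\omega(v,v')$. Then $V'=(1+\theta)V_0$ is a Lagrangian complement. Construct $V''\subseteq W''$ in the same way, move $V'\oplus V''$ to $V$ and choose variables adapted to this sum. By (\ref{eq:action}), the operators $L_X$ with $X\in\g'$ involve only the first group of variables, and those with $X\in\g''$ only the second.
\end{proof}

The form $A(X,Y,Y')=\omega(\gamma(Y'),X\gamma(Y))$ has coefficients $A_{ijk}$, and it is totally symmetric by (\ref{eq:cocycle}). Its radical
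\begin{equation}
K=\{X\in\g \mid A(X,\cdot,\cdot)=0\}=\{X\in\g \mid XU\subseteq U\}
\end{equation}
is an open subalgebra. Hence $A$ descends to the finite-dimensional space $T=\g/K$. The restriction of $D$ to $K$ is gauge invariant.

\begin{definition}
The rank of an Airy structure is $N=\dim T$. Its cubic is nonsingular if $A(Y,Y,\cdot)\ne0$ for every nonzero $Y\in T$. The structure is reduced if $u^i\partial_iF_0\neq0$ for every nonzero $u\in U$.
\end{definition}

Sums of cubes of independent linear forms are nonsingular, and so is a generic cubic of any rank.

\section{Nonsingular cubics - general facts}\label{sec:general}

Define subspaces of $W$ by
\begin{equation}
U^0=U,\qquad U^{k+1}=\{u\in U\mid \g u\subseteq U^k\},\qquad U^{-k}=(U^k)^\perp \qquad (k\geq0).
\end{equation}

\begin{proposition}\label{prop:filtration}
For $k\geq 0$, the space $U^k$ consists of those $u\in U$ which kill $F_{0,3},\dots,F_{0,k+2}$. A structure is reduced if and only if $U$ contains no nonzero submodule of $W$. In this case $\g$ acts faithfully on $W$.
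\end{proposition}
\begin{proof}
For $w=u^i\hbar\partial_i+v_ix^i$ put $\langle w\rangle=u^i\partial_iF_0+v_ix^i$. Then $\langle w\rangle=O(x^2)$ if and only if $w\in U$. The leading order of $L_iZ=0$ is
\begin{equation}
\partial_iF_0=\frac12A_{ijk}x^jx^k+B_{ij}^kx^j\partial_kF_0+\frac12C_i^{jk}\partial_jF_0\,\partial_kF_0 .
\end{equation}
Differentiating along $u\in U$ and using (\ref{eq:action}) we get
\begin{equation}
\xi_i\langle u\rangle=\langle e_iu\rangle,\qquad \xi_i=\partial_i-\left(B_{ij}^kx^j+C_i^{jk}\partial_jF_0\right)\partial_k .
\end{equation}
The operator $\xi_i-\partial_i$ does not lower the order of vanishing at $x=0$. Hence $\langle u\rangle=O(x^{k+3})$ if and only if $\langle e_iu\rangle=O(x^{k+2})$ for all $i$. The first claim follows by induction.

By its definition, $\bigcap_kU^k$ is the largest submodule contained in $U$. This gives the second claim. If $\mathfrak n$ is the kernel of the action, then $Y\gamma(X)=\gamma([Y,X])$ for $X\in\mathfrak n$. So $\gamma(\mathfrak n)$ is a submodule of $U$, and it vanishes in the reduced case.
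\end{proof}

In particular, the two properties of being reduced and of having a nonsingular cubic depend only on the Airy datum. A product has either of them if and only if both factors do. \emph{From now until the end of Section \ref{sec:class} all structures are assumed to have both properties.}

For $k\ge0$ the space $U^k$ is the annihilator of a finite-dimensional subspace of $V$, and these subspaces exhaust $V$. Therefore $W=\bigcup_k U^{-k}$ and $U=\varprojlim U/U^k$. Put $G^k=U^k/U^{k+1}$ for $k\in\Z$. For $k\geq0$, the dimension of $G^k$ is the number of variables which first appear in $F_{0,k+3}$. Since $U^1=\gamma(K)$, we identify $G^0$ with $T$ by means of $\gamma$.

\begin{proposition}\label{prop:graded}
\begin{enumerate}
\item The form $\omega$ pairs $G^k$ perfectly with $G^{-1-k}$.
\item The algebra $K$ preserves every $U^k$. Elements of $T$ induce commuting maps $G^k\to G^{k-1}$.
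\item For $k\geq0$, no nonzero element of $G^k$ is killed by all of $T$, and $G^{-k-1}=TG^{-k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
$1.$ This follows from the definition of $U^{-k}$.

$2.$ We have $\g U^k\subseteq U^{k-1}$ for $k\ge1$ by definition, and for $k\leq0$ by duality. Let $X\in K$ preserve $U^k$, $k\geq0$. For $u\in U^{k+1}$ and $Y\in\g$ we have $YXu=[Y,X]u+XYu\in U^k$, so $X$ preserves $U^{k+1}$. Negative $k$ follow by duality. The induced maps commute because $[Y,Y']$ lowers the filtration by at most one.

$3.$ The first statement is the definition of $U^{k+1}$, and the second is its dual.
\end{proof}

Let $\mathcal Z$ be the set of $\phi\in\mathrm{End}(T)$ such that $A(\phi Y,Y',Y'')=A(Y,\phi Y',Y'')$ identically. By Appendix \ref{app:cubic}, it has a basis of complementary projections $\pi_1,\dots,\pi_\nu$, and their images $T_a$ satisfy $A(T_a,T_b,T)=0$ for $a\ne b$. For $u\in G^1$ define $\Delta_u:T\to G^0=T$ by $\Delta_uY=Yu$. For $X\in K$ we abbreviate $\Delta_{\gamma(X)}$ to $\Delta_X$.

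\begin{proposition}\label{prop:Delta}
The map $u\mapsto\Delta_u$ embeds $G^1$ in $\mathcal Z$. An element $X\in K$ acts on $G^0$ as $\frac13\Delta_X$, and $\ad_X$ acts on $T$ as $-\frac23\Delta_X$.
\end{proposition}
\begin{proof}
The expression $A(Y',\Delta_uY,Y'')=\omega(\gamma(Y''),Y'Yu)$ is symmetric in $Y$ and $Y'$, so $\Delta_u\in\mathcal Z$. Injectivity is point $3$ of Proposition \ref{prop:graded}.

Let $a$ and $b$ be the actions of $X$ on $\g/K$ and on $G^0$. By (\ref{eq:cocycle}) we have $a=b-\Delta_X$. Invariance of $\omega$ gives
\begin{equation}
A(aY,Y',Y'')+A(Y,bY',Y'')+A(Y,Y',bY'')=0 .
\end{equation}
Thus $A((a+2b)Y,Y,Y)=0$ for all $Y$, and $a+2b=0$ by Appendix \ref{app:cubic}.
\end{proof}

\begin{definition}
A structure is shallow if $G^2=0$.
\end{definition}

For a shallow structure $U^2=U^3$ is a submodule, so $U^2=0$. All variables then appear in $F_{0,3}$ or $F_{0,4}$, and by Proposition \ref{prop:Delta} the dimension is at most $N+\nu\le 2N$. Every other structure contains an element with a very special spectrum.

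\begin{proposition}\label{prop:E}
Suppose that $G^2\neq0$. Then one of the projections $\pi_a$, say $\pi$, has one-dimensional image $\C e$, and there exists $E\in K$ with $\Delta_E=3\pi$. Every such $E$ has the following properties.
\begin{enumerate}
\item The operator $\ad_E$ acts on $T$ as $-2\pi$.
\item On $G^k$, $k\in\Z$, the element $E$ is diagonalizable with eigenvalues among $0$ and $2k+1$. The eigenvalue $2k+1$ has multiplicity at most one. If $N=1$, the eigenvalue $0$ does not occur.
\item The nonzero eigenvalues which occur form a set $S=\{n \text{ odd},\ |n|\le n_0\}$ with $5\le n_0\le\infty$. If $n,n-2\in S$, then $e$ maps the eigenline of $n$ onto that of $n-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a nonzero $u\in G^2$ and write $\Delta_{Yu}=\sum_a\varphi_a(Y)\pi_a$ with $\varphi_a\in T^*$. Since $Y'Yu=YY'u$, we have for each $a$
\begin{equation}\label{eq:phi}
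\varphi_a(Y)\,\pi_aY'=\varphi_a(Y')\,\pi_aY .
\end{equation}
Some $\varphi_a$ is nonzero. For this $a$, equation (\ref{eq:phi}) shows that $T_a=\C e$ is a line and that $\varphi_a(e)\neq0$. For $b\ne a$, taking $Y=e$ and $Y'\in T_b$ gives $\varphi_b(e)=0$. Hence $\Delta_{eu}$ is a nonzero multiple of $\pi=\pi_a$. Since $U^1=\gamma(K)$, the element $E$ exists.

Point $1$ follows from Proposition \ref{prop:Delta}, which also shows that $E$ acts on $G^0$ as $\pi$. Put $T''=\ker\pi$. Because $A(e,T'',T)=0$, the map $e$ kills $T''\subseteq G^0$, and the maps from $T''$ kill $e\in G^0$. All these maps commute, so by Proposition \ref{prop:graded}
\begin{equation}
G^{-k}=\C\, e^k\cdot e+(T'')^k\cdot T'' ,\qquad k\geq0 .
\end{equation}
The element $E$ acts on the two terms with eigenvalues $1-2k$ and $0$. This proves point $2$, and the statement about $e$, in nonpositive degrees. Positive degrees follow by duality, which also shows that $S=-S$. Finally, $e^2u\in G^0$ is a nonzero vector of eigenvalue $1$, so $u$ has a component of eigenvalue $5$.
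\end{proof}

\section{Splitting of Airy structures}\label{sec:split}

Suppose that $G^2\ne0$ and fix $E$ as in Proposition \ref{prop:E}. Let $W_\lambda$ and $\g_\lambda$ be the generalized eigenspaces of $E$ and $\ad_E$, as defined in Appendix \ref{app:spectral}. For $n=2k+1\in S$, the space $W_n$ is a line spanned by a vector $v_n\in U^k\setminus U^{k+1}$. The only other nonzero space can be $W''=W_0$. Let $W'$ be the closed span of the $v_n$. Then $W=W'\oplus W''$ is an orthogonal decomposition, and $U$ decomposes accordingly. We write $\gamma=\gamma'+\gamma''$.

\begin{proposition}\label{prop:split}
The structure is equivalent to a product of two structures with phase spaces $W'$ and $W''$. The first factor has rank one and is not shallow. There is a vector $\Omega\in U\cap W'$ such that $\gamma'(X)=X\Omega$ for all $X$. Moreover $[\g_{-2},\g_2]\neq0$.
\end{proposition}
\begin{proof}
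By point $1$ of Proposition \ref{prop:E}, we have $\g_\lambda\subseteq K$ for $\lambda\ne0,-2$, and $e$ has a lift $P\in\g_{-2}$. The element $P$ kills $W''$, and $Pv_n$ is a nonzero multiple of $v_{n-2}$ whenever $n,n-2\in S$. If $\lambda\notin\Z$, then $\g_\lambda$ acts trivially on $W$, so it vanishes.

\emph{Step 1: there are no elements of odd degree.} Let $R\subseteq W''$ be the span of the vectors $Xv_n$, where $n\in S$ and $X\in\g_\lambda$ with $\lambda$ odd. Since $P$ kills $W''$, we have $XPv_n=[X,P]v_n$, and $[X,P]$ is again of odd degree. So $R$ is already spanned by the vectors $Xv_n$ with $n>0$. For these, $v_n\in U$ and $X\in K$. Hence $R\subseteq U$.

If $Y$ has even degree, then $YXv_n=[Y,X]v_n+XYv_n\in R$. If $Y$ has odd degree, then $YR\subseteq W'$, and
\begin{equation}
\omega(YR,v_n)=\omega(R,Yv_n)\subseteq\omega(R,R)=0 ,
\end{equation}
so $YR=0$. Thus the closure of $R$ is a submodule contained in $U$, and $R=0$ by Proposition \ref{prop:filtration}. An element $X$ of odd degree therefore kills $W'$. It maps $W''$ to $W'$, and $\omega(XW'',W')=\omega(W'',XW')=0$, so it kills $W''$ too. By faithfulness $X=0$.

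\emph{Step 2: elements of even degree.} It follows that $W'$ and $W''$ are submodules, and that $\g_\lambda W''=0$ for $\lambda\neq0$. For $X\in\g_\lambda$ with $\lambda\ne0$, equation (\ref{eq:cocycle}) gives $\gamma''([E,X])=E\gamma''(X)$. So $\gamma''$ intertwines $\ad_E$ on $\g_\lambda$ with $E$ on $W_0$, and therefore
\begin{equation}\label{eq:gamma2}
\gamma''(\g_\lambda)=0\qquad\text{for }\lambda\ne0 .
\end{equation}
An element of $K$ of negative degree kills every $v_n$, because it preserves the filtration. Hence $\g_{-2}=\C P$ and $\g_\lambda=0$ for $\lambda<-2$. For $X\in\g_0$ define $c(X)$ by $[X,P]=-2c(X)P$. On $W'$ the operator $X-c(X)E$ is diagonal and commutes with $P$, so it is a scalar. It belongs to $\mathfrak{sp}(W')$, so this scalar is zero. Thus
\begin{equation}\label{eq:c}
X|_{W'}=c(X)\,E|_{W'}\qquad\text{for }X\in\g_0 .
\end{equation}

Since $E$ is invertible on $W'$, we can put $\Omega=E^{-1}\gamma'(E)$. The cocycle $X\mapsto\gamma'(X)-X\Omega$ vanishes on $E$, so it intertwines $\ad_E$ with $E|_{W'}$. The first operator has even eigenvalues and the second odd ones. Hence $\gamma'(X)=X\Omega$. As $\gamma(E)\in U^1$, we have $\Omega=\sum_{n\geq3}c_nv_n$. Here $c_3\ne0$, because $P\Omega=\gamma(P)\notin U^1$.

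\emph{Step 3: the anomaly.} Since $v_5\in U$, we have $v_5=X\Omega$ for some $X=\sum_\lambda X_\lambda$. Comparing the components of eigenvalue $1$, $3$ and $5$ in turn, we get $X_{-2}=0$, $c(X_0)=0$ and $c_3X_2v_3=v_5$. So $Q=X_2\in\g_2$ satisfies $Qv_3\neq0$. The element $H=[P,Q]\in\g_0$ kills $W''$, and $\gamma''(H)=0$ by (\ref{eq:cocycle}) and (\ref{eq:gamma2}).

We claim that $c(H)\neq0$. Otherwise $H=0$, by (\ref{eq:c}) and faithfulness. Then $QP^2v_3=P^2Qv_3\ne0$, so $Qv_{-1}$ is a nonzero multiple of $v_1$. We now evaluate (\ref{eq:anomaly}) on $P$ and $Q$. We have $A_{Qjk}=0$, as $Q\in K$. The image of $PU$ in $W/U$ is the line spanned by $v_{-1}$. Therefore $A_{Pjk}=\eta_j\eta_k$, where $x=\eta_jx^j$ is congruent modulo $U$ to $a v_{-1}$ for some $a\ne0$. Since $Q$ maps $U+\C v_{-1}$ into $U$, formula (\ref{eq:action}) gives
\begin{equation}
2D([P,Q])=C_Q^{jk}\eta_j\eta_k=-\omega(Qx,x)=-a^2\,\omega(Qv_{-1},v_{-1})\neq0 .
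\end{equation}
This contradicts $H=0$.

\emph{Step 4: conclusion.} Put $\g'=\C H\oplus\prod_{\lambda\neq0}\g_\lambda$ and $\g''=\ker c\subseteq\g_0$. By Step 3 we have $\g=\g'\oplus\g''$. We have shown that $\g'W''=0$ and $\gamma''(\g')=0$. By (\ref{eq:c}) we have $\g''W'=0$, and then $\gamma'(\g'')=\g''\Omega=0$. By faithfulness $\g'$ and $\g''$ are the annihilators of $W''$ and $W'$, so they are closed ideals. Point $2$ of Proposition \ref{prop:equiv} applies. The first factor has the filtration $U^k\cap W'$. Its $G^0$ is spanned by $v_1$ and its $G^2$ by $v_5$.
\end{proof}

\section{Nonsingular cubics - classification}\label{sec:class}

It remains to find the structures of rank one which are not shallow. We first construct three of them.

\subsection{Three models}\label{ss:models}

Let $\widehat W$ be the space of series $\sum_r c_rw_r$, where $r\in\frac12+\Z$ is bounded below. Let the only nonzero pairings be $\omega(w_r,w_{-r})=(-1)^{r-1/2}$, and let $U$ consist of the series with $r>0$. For $m\in\Z$ and a function $p(\sigma)$ define an operator
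\begin{equation}
[p]_m\,w_r=p\left(r+\tfrac m2\right)w_{r+m}.
\end{equation}
We call $p$ its symbol. This operator belongs to $\mathfrak{sp}(\widehat W)$ if and only if $p(-\sigma)=(-1)^{m+1}p(\sigma)$. Commutators are given by
\begin{equation}\label{eq:bracket}
\big[[p]_m,[q]_n\big]=\Big[p\left(\sigma+\tfrac n2\right)q\left(\sigma-\tfrac m2\right)-p\left(\sigma-\tfrac n2\right)q\left(\sigma+\tfrac m2\right)\Big]_{m+n}.
\end{equation}
If $p$ and $q$ are monic polynomials of degrees $m+1$ and $n+1$, the symbol on the right has leading term $(n-m)\sigma^{m+n+1}$.

For $\mu\in\C$ put $X_m^\mu=[q_m^\mu]_m$, where $q_{-1}^\mu=1$ and
\begin{equation}
q_m^\mu(\sigma)=(\sigma+m\mu)\prod_{j=1}^m\left(\sigma-\mu+j-\frac{m+1}2\right),\qquad m\ge0 .
\end{equation}
For $\mu\notin\Z$, this is the Lie derivative along $z^{m+1}\partial_z$ in the basis of tensor densities $w_r=z^{r-\mu-1/2}(dz)^{\mu+1/2}/\Gamma(r-\mu+\frac12)$. Therefore
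\begin{equation}\label{eq:witt}
[X_m^\mu,X_n^\mu]=(n-m)X_{m+n}^\mu .
\end{equation}
This identity is polynomial in $\mu$, so it holds for all $\mu$. It defines a representation of $\mathfrak w=\C[[z]]\partial_z$ on $\widehat W$. The first symbols are
\begin{equation}\label{eq:first}
q_0^\mu=\sigma,\qquad q_1^\mu=\sigma^2-\mu^2,\qquad q_2^\mu=\sigma^3-\left(3\mu^2+\tfrac14\right)\sigma+2\mu\left(\mu^2-\tfrac14\right).
\end{equation}

For $\mu=-\frac12$ and $\mu=0$, all $q_m^\mu$ have the parity required for a symplectic representation. In both cases $q_m^\mu(\frac{m+3}2)\neq0$, so $\gamma(X)=Xw_{3/2}$ is an isomorphism $\mathfrak w\to U$. There is also a finite version. Take the span of the $w_r$ with $|r|\le\frac52$, and truncate $X_{-1}^3,X_0^3,X_1^3$ to it. Since $q_1^3(\pm3)=0$, these operators still span $\mathfrak{sl}_2$, and the same formula for $\gamma$ works. We label the three data by $\beta=\mu^2\in\{\frac14,0,9\}$.

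To write the operators we put $w_{k+1/2}=\hbar\partial_k$ and $w_{-k-1/2}=(-1)^kt_k$ for $k\geq0$, where $\partial_k=\partial/\partial t_k$. Then, for $m\geq0$,
\begin{align}
L_{-1}&=\hbar\partial_0-\frac12t_0^2-\hbar\sum_{k\ge0}t_{k+1}\partial_k, \label{eq:string}\\
L_m&=-\hbar\sum_{k\ge0}b_{m,k}\,(t_k-\delta_{k,1})\,\partial_{k+m}-\frac{\hbar^2}2\sum_{j+k=m-1}c_{j,k}\,\partial_j\partial_k-\delta_{m,0}\,\frac{\hbar\beta}4, \label{eq:Lm}
\end{align}
with the following coefficients:
\begin{align*}
\beta=\tfrac14:&\quad b_{m,k}=\frac{(2k+2m+1)!!}{2^{m+1}(2k-1)!!}, && c_{j,k}=\frac{(2j+1)!!\,(2k+1)!!}{2^{j+k+2}},\\
\beta=0:&\quad b_{m,k}=\left(k+\frac{m+1}2\right)\frac{(k+m)!}{k!}, && c_{j,k}=0,\\
\beta=9:&\quad b_{0,k}=k+\tfrac12,\quad b_{1,k}=(k+1)^2-9, && c_{0,0}=9 .
\end{align*}
For $\beta=9$ we keep only $m\le1$ and the variables $t_0,t_1,t_2$. The right hand side of (\ref{eq:anomaly}) is nonzero only for the pair $X_{-1},X_1$, and the constant term in (\ref{eq:Lm}) solves this equation. After rescaling each $L_m$ we obtain a quantum Airy structure, which we call $\cA_\beta$. Its cubic is $F_{0,3}=t_0^3/6$. It is reduced, because a power of $X_{-1}$ moves any nonzero vector out of $U$. It is not shallow, because $w_{5/2}\in U^2$.

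The operators of $\cA_{1/4}$ are the Virasoro constraints of \cite{DVV}. Its partition function $Z_{\mathrm{WK}}$ is the generating series of intersection numbers of $\psi$-classes \cite{Witten,Kontsevich}. The structure $\cA_9$ is the one for $\mathfrak{sl}_2$ and $\mathrm{Sym}^5\C^2$ in \cite[Section 5.1]{HR}, first found in \cite{ABCO}.

\begin{proposition}
The genus zero free energy of each $\cA_\beta$ is
\begin{equation}
F_0^{\mathrm{WK}}=\sum_{n\geq3}\frac1{n!}\sum_{k_1+\dots+k_n=n-3}\frac{(n-3)!}{k_1!\cdots k_n!}\,t_{k_1}\cdots t_{k_n},
\end{equation}
with $t_k=0$ for $k\geq3$ if $\beta=9$. We have $F_{1,1}=\frac\beta6t_1$. The partition function of $\cA_0$ is $\exp(F_0^{\mathrm{WK}}/\hbar)$.
\end{proposition}
\begin{proof}
All $L_m$ are homogeneous for $\deg t_k=1-k$ and $\deg\hbar=3$. By uniqueness, $F$ has degree $3$. So every monomial of $F_0$ satisfies $\sum k_i=n-3$, and in particular contains $t_0$. The equation given by (\ref{eq:string}) then determines $F_0$ recursively, with the stated solution. The value of $F_{1,1}$ is read off from the constant terms. For $\beta=0$ the operators are of first order and $D=0$, so the equations for $F$ do not involve $\hbar$.
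\end{proof}

\subsection{Structures of rank one}

\begin{proposition}\label{prop:rank1}
A structure of rank one which is not shallow is equivalent to $\cA_{1/4}$, $\cA_0$ or $\cA_9$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop:E} and \ref{prop:split} we have $W''=0$ and $\gamma(X)=X\Omega$ with $\Omega\in U$. Let $J=\gamma^{-1}(\Omega)$, so that $J\Omega=\Omega$. Since $\g\Omega\subseteq U$, we have $\Omega\in U^1$ and $J\in K$. Moreover $\Delta_J=1$, so both propositions apply again with $E=3J$.

Put $X_0=\frac32J$. Then $W$ has a topological basis $w_r$ with $X_0w_r=rw_r$, where $r\in\frac12+\Z$, $|r|\le r_0$ and $\frac52\le r_0\le\infty$. We may take $w_{3/2}=\Omega$. The identity $\gamma([X_0,X])=(X_0-\frac32)\gamma(X)$ shows that $\g$ has a topological basis $X_m$, $-1\le m\le r_0-\frac32$, with $[X_0,X_m]=mX_m$. We normalize the $w_r$ by $X_{-1}w_r=w_{r-1}$, and scale $X_{-1}$ so that $\omega(X_{-1}\Omega,X_{-1}^2\Omega)=1$. Invariance of $\omega$ then gives $\omega(w_r,w_{-r})=(-1)^{r-1/2}$. By Proposition \ref{prop:split} we can scale $X_1$ so that $[X_{-1},X_1]=2X_0$. This difference equation for the symbol of $X_1$ gives
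\begin{equation}
X_1=[\sigma^2-\beta]_1\qquad\text{for some }\beta\in\C .
\end{equation}

Suppose that $r_0$ is finite. Then $\g$ is a finite-dimensional module over the algebra $\mathfrak{sl}_2$ spanned by $X_{-1},X_0,X_1$. The spectrum of $\ad_{X_0}$ is symmetric, so $r_0=\frac52$. The condition $X_1w_{5/2}=0$ gives $\beta=9$. We have found the datum of $\cA_9$.

Now suppose that $r_0=\infty$, so that $W=\widehat W$. The symbol $p$ of $X_2$ is odd and nonzero, hence not constant. So $[X_{-1},X_2]\ne0$, and we can scale $X_2$ so that $[X_{-1},X_2]=3X_1$. This means $p(\sigma+\frac12)-p(\sigma-\frac12)=3(\sigma^2-\beta)$. The only odd solution is
\begin{equation}
p=\sigma^3-\left(3\beta+\tfrac14\right)\sigma .
\end{equation}
By the remark after (\ref{eq:bracket}), the element $\ad_{X_1}^{m-2}X_2$ has a symbol of degree $m+1$. It is therefore a nonzero multiple of $X_m$ for every $m\geq 2$.

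Write $\beta=\mu^2$ and $\kappa=2\mu(\mu^2-\frac14)$. By (\ref{eq:first}),
\begin{equation}
X_1^{\pm\mu}=X_1,\qquad X_2^{\pm\mu}=X_2\pm\kappa\,[1]_2 .
\end{equation}
For an operator $Y$ consider the expression
\begin{equation}
\mathcal R(Y)=6\,[Y,[X_1,Y]]-\ad_{X_1}^3Y .
\end{equation}
By (\ref{eq:witt}) it vanishes for $Y=X_2^{\mu}$ and for $Y=X_2^{-\mu}$. We average these two identities. The terms linear in $\kappa$ cancel, and (\ref{eq:bracket}) gives
\begin{equation}
\mathcal R(X_2)=-6\kappa^2\,\big[[1]_2,[X_1,[1]_2]\big]=-6\kappa^2\,\big[[1]_2,[4\sigma]_3\big]=48\kappa^2\,[1]_5 .
\end{equation}
But $\mathcal R(X_2)$ lies in $\g$, so it is a multiple of $X_5$, whose symbol has degree six. Hence $\kappa=0$, and we may take $\mu=0$ or $\mu=-\frac12$. Then $X_m=X_m^\mu$ for $m\le2$. These elements generate a dense subalgebra of $\g$, so we have found the datum of $\cA_0$ or $\cA_{1/4}$.

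In all three cases $[\g,\g]$ is dense, and point $1$ of Proposition \ref{prop:equiv} completes the proof.
\end{proof}

\subsection{Summary}\label{ss:summary}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l|l}
structure & $\g$ & variables & free energy & $D(J)$ \\ \hline
$\cA_{1/4}$ & $\C[[z]]\partial_z$ & $t_0,t_1,\dots$ & $\hbar\log Z_{\mathrm{WK}}$ & $1/24$ \\
$\cA_0$ & $\C[[z]]\partial_z$ & $t_0,t_1,\dots$ & $F_0^{\mathrm{WK}}$ & $0$ \\
$\cA_9$ & $\mathfrak{sl}_2$ & $t_0,t_1,t_2$ & $F_0^{\mathrm{WK}}|_{t_{k\geq3}=0}+O(\hbar)$ & $3/2$
\end{tabular}
\caption{Reduced structures of rank one which are not shallow. Here $J=\frac23X_0$.}
\label{tab:models}
\end{table}

\begin{theorem}
Every reduced quantum Airy structure with a nonsingular cubic of rank $N$ is equivalent to a product
\begin{equation}\label{eq:main}
\cA_{1/4}^{\,a}\times\cA_0^{\,b}\times\cA_9^{\,c}\times\mathcal B ,
\end{equation}
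where $\mathcal B$ is reduced and shallow, has a nonsingular cubic of rank $N'=N-a-b-c$, and has dimension at most $2N'$. The numbers $a,b,c$ are uniquely determined. Conversely, every such product is reduced and has a nonsingular cubic.
\end{theorem}
\begin{proof}
If the structure is not shallow, Propositions \ref{prop:split} and \ref{prop:rank1} split off one of the three models. The other factor is reduced and has a nonsingular cubic of rank $N-1$. Induction on $N$ gives (\ref{eq:main}). The bound on the dimension of $\mathcal B$ and the converse were noted in Section \ref{sec:general}.

For uniqueness, consider the product (\ref{eq:main}). The subspace $\Delta(TG^2)\subseteq\mathcal Z$ is spanned by the projections $\pi_\alpha$ onto the lines in $T$ which belong to the factors $\cA_\beta$. So these projections are intrinsic. Choose $J_\alpha\in K$ with $\Delta_{J_\alpha}=\pi_\alpha$. This element is unique modulo $\gamma^{-1}(U^2)$, on which $D$ vanishes. As $D|_K$ is gauge invariant, the numbers $D(J_\alpha)=\beta/6$ are invariants. By Table \ref{tab:models} they distinguish the three models.
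\end{proof}

In particular, after a linear change of variables and up to a factor independent of $x$, the partition function is obtained by applying $\exp\left(\frac\hbar2s^{jk}\partial_j\partial_k\right)$ to the product of the partition functions of the factors in (\ref{eq:main}).

\section{Consequences and examples}\label{sec:cons}

\subsection{Topological recursion}

We recall the Airy structure of a local spectral curve \cite{KS,ABCO,Eynard,DOSS}. Take $N$ formal discs with coordinates $\zeta$, functions $x=\zeta^2/2$ and $y=\zeta$, and a symmetric formal bidifferential $\omega_{0,2}$ whose only singularity is $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ on the diagonal. The coefficients of the forms $\omega_{g,n}$ produced by topological recursion, in a suitable basis, are the coefficients of $F_{g,n}$ for a gauge transform of $\cA_{1/4}^N$. Up to normalization, the entries of $s$ are the Taylor coefficients of the regular part of $\omega_{0,2}$ which are even in both variables. In particular every $s$ occurs. The following is therefore an intrinsic characterization of this recursion.

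\begin{proposition}\label{prop:TR}
Consider a reduced quantum Airy structure with a nonsingular cubic of rank $N$, such that $N$ new variables appear in $F_{0,6}$. Then $F_{0,3}$ is a sum of $N$ cubes, $\g\cong\mathfrak w^N$, and each of the $N$ invariants $D(J_\alpha)$ equals $0$ or $\frac1{24}$. There are exactly $N+1$ equivalence classes of such structures. Up to a linear change of variables, the structure comes from a local spectral curve as above if and only if none of the invariants is zero.
\end{proposition}
\begin{proof}
For the product (\ref{eq:main}) we have $\dim G^3=a+b$. So the assumption means that $a+b=N$, and the last condition means that $b=0$.
\end{proof}

Two special cases of the Theorem are worth stating separately.

\begin{proposition}
\begin{enumerate}
\item An infinite-dimensional reduced quantum Airy structure with $F_{0,3}=\frac16(x^1)^3$ is equivalent to $\cA_0$ if $F_{1,1}$ is a multiple of $x^1$, and to the Witten--Kontsevich structure otherwise.
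\item A reduced quantum Airy structure whose cubic is a generic form of rank $N\geq3$ has dimension at most $2N$.
\end{enumerate}
\end{proposition}
\begin{proof}
$1.$ The structure is equivalent to $\cA_0$ or $\cA_{1/4}$. The condition on $F_{1,1}$ says that $D|_K=0$.

$2.$ If $a+b+c>0$, the cubic is the sum of a cube and of a form in $N-1$ complementary variables. Such cubics depend on at most $2N-1+\binom{N+1}3$ parameters, which is less than $\binom{N+2}3$ for $N\ge3$.
\end{proof}

\subsection{Semisimple Lie algebras}

We call $\g$ semisimple if it has no nonzero abelian ideal. It may be infinite-dimensional. If $\gamma(X)=X\Omega$ with $\Omega\in U$, then a structure is reduced exactly when $\Omega$ generates $W$ as a closed submodule. This is the cyclicity which was observed in all the examples of \cite{HR}.

\begin{proposition}\label{prop:ss}
The reduced quantum Airy structures with a nonsingular cubic and a semisimple Lie algebra are, up to equivalence, exactly the products $\cA_{1/4}^a\times\cA_0^b\times\cA_9^c$.
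\end{proposition}
\begin{proof}
We have to show that a shallow structure of rank $N>0$ cannot have a semisimple Lie algebra. Suppose that it does. The algebra is finite-dimensional, so by \cite[Section 3]{HR} we have $\gamma(X)=X\Omega$, and there is $J\in\g$ with $J\Omega=\Omega$. As before, $J\in K$ and $\Delta_J=1$. By Proposition \ref{prop:Delta}, $J$ acts as $\frac13$ on $G^0$ and as $-\frac23$ on $T$. By Proposition \ref{prop:graded} it then acts as $1$ on $G^1$. Since $U^2=0$ and $\gamma([J,X])=(J-1)\gamma(X)$, the trace of $\ad_J$ is $-\frac23N$. This is impossible in a semisimple Lie algebra.
\end{proof}

\subsection{Role of the assumptions}

The Theorem fails for classical Airy structures, that is, if equation (\ref{eq:anomaly}) is dropped. Let $\g\subset\mathfrak{sp}(\widehat W)$ be the closed span of the operators $[1]_m$ with $m\geq-1$ odd and $[\sigma]_m$ with $m\geq0$ even. By (\ref{eq:bracket}) it is a Lie algebra, and $X\mapsto Xw_{3/2}$ maps it isomorphically onto $U$. This gives a reduced classical structure of rank one and infinite dimension, whose Lie algebra is not $\mathfrak w$. It has no quantization, because $[1]_{-1}$ and $[1]_1$ commute and Step 3 of Proposition \ref{prop:split} applies.

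The two nondegeneracy conditions cannot be omitted either. One may tensor $\cA_{1/4}$ with any commutative Frobenius algebra \cite{ABCO}. For $\C[\epsilon]/(\epsilon^2)$ the result is reduced and infinite-dimensional. Its cubic is $(x^1)^2x^2$ up to a factor, so it has no factor $\cA_\beta$. The Br\'ezin--Gross--Witten constraints, which describe a hard edge of a spectral curve \cite{CN}, form an infinite-dimensional structure with $F_0=0$. It is not reduced, and multiplying by it does not change the cubic.

\section{Outlook}\label{sec:outlook}

Within the class considered here, only the shallow factors remain to be listed. This is a finite-dimensional problem for each $N$, and it has continuous families of solutions. For example, $B=C=D=0$ is allowed for any cubic.

Singular cubics are more difficult. By Proposition \ref{prop:ss}, they include the cubics of all reduced structures for finite-dimensional semisimple Lie algebras other than the powers of $\cA_9$. The classification of those, proposed in \cite{HR}, is not addressed by our argument. The filtration of Section \ref{sec:general} still exists in that case, but $\mathcal Z$ may have nilpotents and $K$ may act by symmetries of the cubic. Both effects obscure the spectrum of $E$.

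It would also be desirable to include hard edges. For this one would have to filter $W$ using $F_1$ as well as $F_0$. A natural goal is to characterize all the partition functions of \cite{CN} in the manner of Proposition \ref{prop:TR}.

\appendix

\section{Nonsingular cubic forms}\label{app:cubic}

Let $A$ be a nonsingular symmetric trilinear form on a finite-dimensional space $T$, and define $\mathcal Z$ as in Section \ref{sec:general}. The following facts are classical, see \cite{Harrison} for the first.

\begin{proposition}
\begin{enumerate}
\item $\mathcal Z$ is a commutative algebra with a basis of complementary projections. Their images satisfy $A(T_a,T_b,T)=0$ for $a\neq b$.
\item If $\theta\in\mathrm{End}(T)$ and $A(\theta u,u,u)=0$ for all $u$, then $\theta=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
$1.$ An element of $\mathcal Z$ can be moved between any two arguments of $A$. Hence for $\phi,\psi\in\mathcal Z$
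\begin{equation}
A(\phi\psi u,v,w)=A(u,\phi v,\psi w)=A(\psi\phi u,v,w)=A(u,\psi\phi v,w).
\end{equation}
So $\mathcal Z$ is a commutative algebra. If $\phi^2=0$, then $A(\phi u,\phi u,\cdot)=A(\phi^2u,u,\cdot)=0$, so $\phi=0$. Thus $\mathcal Z$ has no nilpotents and is a product of copies of $\C$. For $a\neq b$ we have $A(\pi_au,\pi_bv,w)=A(\pi_b\pi_au,v,w)=0$.

$2.$ The partial derivatives of $A(u,u,u)$ are $\dim T$ quadrics without a nonzero common zero, so they form a regular sequence. All relations among them are generated by the Koszul relations, whose coefficients are quadratic. Hence there is no nonzero relation with linear coefficients.
\end{proof}

\section{Spectral decompositions}\label{app:spectral}

Consider a reduced structure and an element $E\in K$. It acts on the finite-dimensional spaces $U^{-k}/U^l$. Let $W_\lambda$ be obtained from their generalized eigenspaces by taking the inverse limit over $l$ and the union over $k$. Then every vector of $W$ is a unique convergent sum of components in the $W_\lambda$, and each $U^k$ contains the components of its elements.

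To treat $\g$, put $\mathfrak n_k=\{X\in K\mid XU^{-k}\subseteq U^k\}$. This subspace is stable under $\ad_E$. We have $U^{-k}=U\oplus V_k$ with $V_k\subseteq V$ finite-dimensional. So by (\ref{eq:action}) and the finiteness conditions, $\mathfrak n_k$ contains all $X$ which vanish on a certain finite set of indices. By faithfulness $\bigcap_k\mathfrak n_k=0$. Hence $\g=\varprojlim\g/\mathfrak n_k$, and $\g=\prod_\lambda\g_\lambda$, where $\g_\lambda$ is the inverse limit of the generalized eigenspaces of $\ad_E$.

\begin{proposition}
We have $\g_\lambda W_{\lambda'}\subseteq W_{\lambda+\lambda'}$ and $[\g_\lambda,\g_{\lambda'}]\subseteq\g_{\lambda+\lambda'}$. If $\lambda+\lambda'\ne0$, then $\omega(W_\lambda,W_{\lambda'})=0$. A continuous linear map $\g\to W$ which intertwines $\ad_E$ with $E$ sends $\g_\lambda$ to $W_\lambda$. The same holds for a map defined only on $\g_\lambda$.
\end{proposition}
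\begin{proof}
The action induces bilinear maps $\g/\mathfrak n_{k+1}\times U^{-k}/U^{k+1}\to U^{-k-1}/U^k$ of finite-dimensional spaces, for which $E$ is a derivation. This gives the first inclusion, and the second follows from it by faithfulness. The form $\omega$ descends to $U^{-k}/U^k$. A continuous linear map from $\g$ or $\g_\lambda$ takes values in some $U^{-k}$, and modulo any $U^l$ it vanishes on some $\mathfrak n_j$. So the remaining statements also reduce to finite dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, Proc. Sympos. Pure Math. 100 (2018), \eprint{1701.09137}.

\bibitem{CE} L. Chekhov, B. Eynard, \emph{Hermitian matrix model free energy: Feynman graph technique for all genera}, JHEP 03 (2006) 014.

\bibitem{EO} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

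\bibitem{ABCO} J. E. Andersen, G. Borot, L. O. Chekhov, N. Orantin, \emph{The ABCD of topological recursion}, Adv. Math. 439 (2024), \eprint{1703.03307}.

\bibitem{Witten} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991).

\bibitem{Kontsevich} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Commun. Math. Phys. 147 (1992).

\bibitem{DVV} R. Dijkgraaf, H. Verlinde, E. Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nucl. Phys. B 348 (1991).

\bibitem{HR} L. Hadasz, B. Ruba, \emph{Airy structures for semisimple Lie algebras}, \eprint{1911.10453}.

\bibitem{BBCCN} G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, \emph{Higher Airy structures, $\mathcal W$ algebras and topological recursion}, Mem. Amer. Math. Soc. 296 (2024).

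\bibitem{BKS} G. Borot, R. Kramer, Y. Sch\"uler, \emph{Higher Airy structures and topological recursion for singular spectral curves}, Ann. Inst. H. Poincar\'e D 11 (2024), \eprint{2010.03512}.

\bibitem{Givental} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Moscow Math. J. 1 (2001).

\bibitem{Teleman} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem{Eynard} B. Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Commun. Math. Phys. 328 (2014).

\bibitem{Givental2} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius Manifolds, Aspects Math. E36, Vieweg (2004).

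\bibitem{Harrison} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975).

\bibitem{FF} B. L. Feigin, D. B. Fuks, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. 14 (1980).

\bibitem{KapSan} I. Kaplansky, L. J. Santharoubane, \emph{Harish-Chandra modules over the Virasoro algebra}, in: Infinite Dimensional Groups with Applications, MSRI Publ. 4, Springer (1985).

\bibitem{PT} F. J. Plaza Mart\'in, C. Tejero Prieto, \emph{Lie subalgebras of differential operators in one variable}, \eprint{1905.00463}.

\bibitem{CN} L. Chekhov, P. Norbury, \emph{Topological recursion with hard edges}, \eprint{1702.08631}.

\end{thebibliography}

\end{document}
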